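\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Lomo}{\mathcal{L}_{\omega_1\omega}}
\newcommand{\Linf}{\mathcal{L}_{\infty\omega}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\eqp}{{=^{+}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\title{Pinned isomorphism relations and CLI groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
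\subjclass[2020]{Primary 03E15, 03C75; Secondary 22A05, 54H11}
\keywords{CLI groups, pinned equivalence relations, Borel reducibility, Scott sentence, absolute categoricity, universal Polish groups}

\begin{document}

\begin{abstract}
Hjorth proved that the orbit equivalence relations of CLI Polish groups are pinned. We show that the converse fails: there is an $\Lomo$-sentence whose isomorphism relation is pinned but is not Borel reducible to any action of a CLI group. In fact, every Polish group that classifies its models also classifies countable sets of reals, although its models of any bounded Scott rank are classified by a CLI group. In the positive direction, we prove that for every countable ordinal $\alpha$, a single CLI group maps onto all Polish groups of balanced rank at most $\alpha$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
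\label{sec:introduction}

A Polish group is \emph{CLI} if it carries a complete, compatible, left-invariant metric. Gao~\cite{Gao98} found the model-theoretic meaning of this condition for countable structures. Ben Yaacov, Doucha, Nies and Tsankov \cite[\S9]{BDNT17} extended his result to all Polish groups by means of their Scott analysis of metric structures: the automorphism group of a separable structure is CLI exactly when its Scott sentence has no non-separable model. This paper is about the corresponding problem for a class of structures in place of a single one.

Say that a Polish group $K$ \emph{classifies} an equivalence relation $E$ if $E$ is Borel reducible to the orbit equivalence relation of a Borel action of $K$. For classes, the role of absolute categoricity is played by the notion of a \emph{pinned} equivalence relation, one for which forcing adds no new class that is independent of the generic filter. For the countable models of a sentence, this means that no uncountable Scott sentence describes a model in a forcing extension. Hjorth~\cite{Hjo99} showed that every relation classified by a CLI group is pinned. He deduced that no CLI group classifies $\eqp$, the equality of countable sets of reals. We refer to Larson and Zapletal~\cite{LZ20} for the general theory of pinned relations, and to Lupini and Panagiotopoulos~\cite{LP18} for a dynamical obstruction to classification by CLI groups.

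At the level of groups, Hjorth's theorem has a converse: by Thompson~\cite{Tho06}, a Polish group all of whose actions are pinned is CLI. As far as we know, it has been open whether the converse also holds for individual actions, that is, whether every pinned orbit equivalence relation is classified by a CLI group. Our main result is that it does not, and that it fails by a wide margin.

\begin{theorem}
  \label{th:intro:main}
  There is a continuous action of a closed subgroup of $S_\infty$ on a Polish space whose orbit equivalence relation $E$ has the following properties:
  \begin{enumerate}
  \item \label{i:main:1} $E$ is pinned;
  \item \label{i:main:2} every Borel equivalence relation that is Borel reducible to $E$ is classified by a CLI closed subgroup of $S_\infty$;
  \item \label{i:main:3} every Polish group that classifies $E$ also classifies $\eqp$.
  \end{enumerate}
  In particular, no CLI group classifies $E$.
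\end{theorem}

Part~\ref{i:main:2} says that the failure cannot be detected by finding a complicated Borel relation inside $E$. Part~\ref{i:main:3} can be combined with Allison's theorem~\cite{All23} that a closed subgroup of $S_\infty$ classifying $\eqp$ must \emph{involve} $S_\infty$, i.e., have a closed subgroup that maps continuously onto $S_\infty$. A group that involves $S_\infty$ classifies all isomorphism relations of countable structures. Thus, among non-Archimedean groups, the pinned relation $E$ is as demanding as graph isomorphism.

\begin{cor}
  \label{c:intro:Sinfty}
  A closed subgroup of $S_\infty$ classifies $E$ iff it involves $S_\infty$.
\end{cor}

In the language of Scott analysis, the result reads as follows.

\begin{theorem}
  \label{th:intro:Scott}
  There is a sentence $\sigma$ of classical $\Lomo$ such that:
  \begin{enumerate}
  \item every model of $\sigma$, of any cardinality, is $\Linf$-equivalent to a countable one;
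  \item for every $\alpha < \omega_1$, isomorphism of the countable models of $\sigma$ of Scott rank at most $\alpha$ is classified by a CLI group;
  \item if $A$ is a separable metric structure whose Scott sentence has only separable models, then $\Aut(A)$ does not classify isomorphism of the countable models of $\sigma$.
  \end{enumerate}
\end{theorem}

The starting point of the proof is that CLI groups come in $\omega_1$ many levels. Malicki~\cite{Mal11} showed that there is no universal CLI group. Allison and Panagiotopoulos~\cite{AP24} introduced the \emph{balanced rank} of a CLI group and showed that groups of higher rank classify more relations. Our next theorem describes what it takes to cover all levels at once.

\begin{theorem}
  \label{th:intro:all-CLI}
  There is a family $(E_T)$ of equivalence relations, indexed by the well-founded trees and each induced by a CLI closed subgroup of $S_\infty$, such that a Polish group classifies all $E_T$ iff it classifies $\eqp$.
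\end{theorem}

One would like to put the relations $E_T$ side by side in a single action. The obstacle is that a Polish space of parameters must also contain ill-founded trees, and for those $E_T$ is not pinned. We keep the ill-founded fibers but make them collapse. Each $E_T$ is a coset relation in a compact group, so it is preserved by a transitive group of translations. We couple these translations to a second action, which is free when $T$ is well-founded and whose stabilizers realize every translation when $T$ is ill-founded.

Inverse systems of abelian groups that detect ill-foundedness go back to Makkai~\cite{Mak81} and Solecki~\cite{Sol95}. We need a non-abelian version, built in Section~\ref{sec:towers}. That a group with an invariant metric can have non-CLI Polishable subgroups is known from Ding and Gao~\cite{DG07}. The proof of Theorem~\ref{th:intro:all-CLI} uses Hjorth's orbit continuity lemma \cite[Lemma~3.17]{Hjo00}, a convergence argument in the style of Kechris and Louveau~\cite{KL97}, and an intertwining argument in the style of Elliott.

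Finally, we show that boundedly many levels can always be covered by one CLI group. This is a graded form of Ding's theorem~\cite{Din12} that some Polish group maps onto all Polish groups.

\begin{theorem}
  \label{th:intro:universal}
  For every $\alpha < \omega_1$, there is a CLI Polish group that admits a continuous homomorphism onto every Polish group of balanced rank at most $\alpha$.
\end{theorem}

The relation of Theorem~\ref{th:intro:main} is not Borel, and our method gives no Borel example; see Question~\ref{q:Borel}.

\section{Preliminaries}
\label{sec:preliminaries}

Our references for descriptive set theory are \cite{Kec95} and \cite{BK96}. Every Borel action of a Polish group on a standard Borel space is continuous for some compatible Polish topology \cite[5.2.1]{BK96}, and we use this without further comment. The relation $\eqp$ is defined on $(2^\N)^\N$: two sequences are equivalent if they have the same range.

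An analytic equivalence relation $E$ on a Polish space $Z$ is \emph{pinned} if the following holds. Whenever $\mathbb{P}$ is a poset and $\tau$ is a $\mathbb{P}$-name for an element of $Z$ such that $\mathbb{P} \times \mathbb{P}$ forces the two copies of $\tau$ to be $E$-equivalent, there is a point of $Z$ in the ground model to which $\tau$ is forced to be equivalent. This property passes downwards along Borel reductions. We need the following theorem of Hjorth~\cite{Hjo99}; see also \cite[Theorem~22]{KR03}.

\begin{theorem}[Hjorth]
  \label{th:Hjorth}
  The orbit equivalence relation of a continuous action of a CLI group on a Polish space is pinned. The relation $\eqp$ is not pinned.
\end{theorem}

A \emph{tree} is a non-empty subset of $\N^{<\N}$ closed under initial segments. The trees form a compact space $\Tr$. For a non-empty node $t$, we write $t^-$ for its immediate predecessor. If $T$ is well-founded, $\rk_T(t)$ is the usual rank of $t \in T$, and the rank of $T$ is that of its root. The set $\WF$ of well-founded trees is not analytic, and the ranks in any analytic subset of it are bounded below $\omega_1$. The set $\WF_\alpha$ of trees of rank at most $\alpha$ is Borel, and the functions $T \mapsto \rk_T(t)$ are Borel on it.

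\section{Triangular groups}
\label{sec:triangular}

\subsection{The groups and their coset relations}

Let $T$ be a tree and $s \in T$. Call $v \in \F^T$ an \emph{$s$-vector} if $v(s) = 1$ and $v(t) = 0$ unless $t \supseteq s$. Let $D_T$ be the set of $T \times T$ matrices over $\F$ whose $s$-th column is an $s$-vector for every $s$. The rows of such matrices have finite support, so they can be multiplied and they act on $\F^T$.

If $S \subseteq T$ is a subtree, restriction to $S \times S$ is a homomorphism $D_T \to D_S$. Hence $D_T$ is a compact group, the inverse limit of the finite groups $D_S$ for $S$ finite. Padding with the identity matrix embeds $D_S$ in $D_T$. We thus regard every $D_T$ as a subgroup of $D = D_{\N^{<\N}}$, and restriction becomes a retraction $\rho_T \colon D \to D_T$. The map $(T, z) \mapsto \rho_T(z)$ is continuous.

Let $V_T \subseteq \F^T$ be the countable space of finitely supported vectors, with basis $(e_s)_{s \in T}$, and let
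\begin{equation*}
  H_T = \{h \in D_T : h V_T = V_T\}.
\end{equation*}
This is a closed group of permutations of $V_T$, and we give it the corresponding Polish topology. The inclusion $H_T \to D_T$ is continuous. The open subgroups
\begin{equation*}
  H_{T, F} = \{h \in H_T : h e_s = e_s \text{ for all } s \in F\}, \qquad F \subseteq T \text{ finite},
\end{equation*}
form a basis at the identity. Put $H = H_{\N^{<\N}}$. Then $\rho_T(H) = H_T$.

Let $\Gamma_T$ be the union of the groups $D_S$ for finite $S \subseteq T$. It is a countable subgroup of $H_T$. It is dense, because $\rho_S(h) \in h H_{T, F}$ as soon as $S$ contains the supports of the vectors $h e_s$ for $s \in F$.

Finally, define an equivalence relation on $D_T$ by
\begin{equation*}
  z \mathrel{E_T} z' \iff z' \in z H_T \iff z V_T = z' V_T.
\end{equation*}
So two matrices are equivalent if their columns have the same linear span. In particular, $E_T$ is Borel reducible to $\eqp$.

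\begin{lemma}
  \label{l:wf-CLI}
  If $T$ is well-founded, then $H_T$ is CLI.
\end{lemma}
\begin{proof}
  A left Cauchy sequence in $H_T$ converges pointwise to a linear injection $h \colon V_T \to V_T$ such that every $h e_s$ is an $s$-vector. The vector $e_s + h e_s$ is a finite sum of vectors $e_t$ with $t \supsetneq s$. By induction on $\rk_T(s)$, every $e_s$ is therefore in the range of $h$. So $h \in H_T$.
\end{proof}

\subsection{Ill-founded trees}

\begin{prop}
  \label{p:ill-founded}
  If $T$ is ill-founded and $C \subseteq D_T$ is comeager, then $\eqp$ is Borel reducible to $E_T$ by a map with values in $C$.
\end{prop}
\begin{proof}
  Let $O_0, O_1, \ldots$ be dense open sets whose intersection is contained in $C$, and fix an infinite branch of $T$. We will choose distinct non-empty nodes $t_\sigma$ on this branch, for $\sigma \in 2^{<\N}$, with $t_\sigma \subsetneq t_\tau$ whenever $|\sigma| < |\tau|$. The other non-empty nodes of $T$ will be called \emph{ordinary}.

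  An \emph{approximation of level $n$} consists of a finite subtree $S \subseteq T$ containing the nodes $t_\sigma$ for $|\sigma| < n$, all its other non-empty nodes being declared ordinary, together with vectors in $\F^S$ as follows:
  \begin{itemize}
  \item an $s$-vector $u_s$ for each ordinary $s \in S$;
  \item $\emptyset$-vectors $v_\sigma$ for $\sigma \in 2^n$, such that for $\sigma \neq \sigma'$, the sum $v_\sigma + v_{\sigma'}$ is a $t_{\sigma \wedge \sigma'}$-vector.
  \end{itemize}
  Here $\sigma \wedge \sigma'$ is the longest common initial segment. We start at level $0$ with $S = \{\emptyset\}$.

  A \emph{selector} is a map $b \colon 2^{\leq n} \to 2^n$ that is the identity on $2^n$ and satisfies $b(\tau) \in \{b(\tau 0), b(\tau 1)\}$ for $|\tau| < n$. It determines a matrix $z_b \in D_S$ by
  \begin{equation*}
    z_b e_\emptyset = v_{b(\emptyset)}, \qquad z_b e_{t_\tau} = v_{b(\tau 0)} + v_{b(\tau 1)}, \qquad z_b e_s = u_s \quad (s \text{ ordinary}).
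  \end{equation*}
  Conversely, letting $I(\sigma) = \{\sigma|_i : i < n, \ b(\sigma|_i) \neq b(\sigma|_{i+1})\}$, we have
  \begin{equation}
    \label{eq:recover}
    v_\sigma = z_b e_\emptyset + \sum_{\tau \in I(\sigma)} z_b e_{t_\tau}.
  \end{equation}

  Suppose that $S' \supseteq S$ is a finite subtree and that $z' \in D_{S'}$ restricts to $z_b$. Declare the new nodes ordinary, put $u'_s = z' e_s$, and define $v'_\sigma$ by \eqref{eq:recover} with $z'$ in place of $z_b$. For $\sigma \neq \sigma'$, the set $I(\sigma) \mathbin{\triangle} I(\sigma')$ consists of $\sigma \wedge \sigma'$ and some proper extensions of it. So we obtain an approximation of level $n$ that extends the old one. Its matrix for $b$ is $z'$, since $I(b(\emptyset))$ is empty and $I(b(\tau 0)) \mathbin{\triangle} I(b(\tau 1)) = \{\tau\}$.

  Applying this once for each of the finitely many selectors, we arrange that $S$ contains the $n$-th node of $T$ in a fixed enumeration, and that every element of $D_T$ restricting to some $z_b$ lies in $O_n$. We then pass to level $n+1$. Let the nodes $t_\sigma$, $\sigma \in 2^n$, be the first $2^n$ nodes of the branch outside $S$. Add them to $S$, extend all vectors by zeros, and put $v_{\sigma 0} = v_\sigma$ and $v_{\sigma 1} = v_\sigma + e_{t_\sigma}$.

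  In the limit, we obtain an $s$-vector $u_s \in \F^T$ for each ordinary $s$, and a continuous map $v \colon 2^\N \to \F^T$, where $v(a)$ is the common extension of the vectors $v_{a|_n}$. Let $x \in (2^\N)^\N$ have dense range $A$, and let $a_\tau$ be the first term of $x$ that extends $\tau$. Every element of $A$ is of the form $a_\tau$. Define $z(x) \in D_T$ by
  \begin{equation*}
    z(x) e_\emptyset = v(a_\emptyset), \qquad z(x) e_{t_\tau} = v(a_{\tau 0}) + v(a_{\tau 1}), \qquad z(x) e_s = u_s.
  \end{equation*}
  The map $z$ is Borel. For each $n$, the map $\tau \mapsto a_\tau|_n$ is a selector, so $z(x) \in O_n$. Hence $z(x) \in C$.

  As in \eqref{eq:recover}, the $2^n$ vectors $v(a_\sigma)$, $\sigma \in 2^n$, span the same space as the $2^n$ columns of $z(x)$ indexed by $\emptyset$ and by the $t_\tau$ with $|\tau| < n$. The columns of $z(x)$ are linearly independent. So the vectors $v(a)$ for $a \in A$, together with the $u_s$, form a basis of $z(x) V_T$. Applying this to a dense set containing $A \cup \{a\}$, we see that $v(a) \in z(x) V_T$ iff $a \in A$. Thus $z(x) \mathrel{E_T} z(x')$ iff $x$ and $x'$ have the same range.

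  It remains to note that $\eqp$ reduces to its restriction to sequences with dense range. Embed $2^\N$ into the set of sequences with infinitely many ones, and add all eventually zero sequences to the range.
\end{proof}

\section{Towers of countable groups}
\label{sec:towers}

Let $\Lambda$ be a countable group. We define countable groups $L_n$, and a normal subgroup $M_t$ of $L_{|t|}$ for each $t \in \N^{<\N}$. Put $L_0 = M_\emptyset = \Lambda$. Let $L_{n+1}$ be the free group on the symbols $[t, a]$, where $|t| = n+1$ and $a \in M_{t^-}$. Let $M_t$ be the normal closure in $L_{n+1}$ of $\{[t, a] : a \in M_{t^-}\}$.

A tree $T$ determines homomorphisms $p_T \colon L_{n+1} \to L_n$ by
\begin{equation*}
  p_T([t, a]) =
  \begin{cases}
    a & \text{if } t \in T, \\
    1 & \text{otherwise.}
  \end{cases}
\end{equation*}
Because $M_{t^-}$ is normal in $L_n$, we have
\begin{equation}
  \label{eq:onto}
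  p_T(M_t) = M_{t^-} \qquad \text{for all non-empty } t \in T.
\end{equation}
Let the group $P_\Lambda = \prod_n L_n$ act on the space $X_\Lambda = \prod_n L_n$ by
\begin{equation*}
  (a \cdot_T x)_n = a_n \, x_n \, p_T(a_{n+1})^{-1}.
\end{equation*}
This expression is jointly continuous in $(a, T, x)$.

\begin{prop}
  \label{p:tower}
  The following statements hold:
  \begin{enumerate}
  \item if $T$ is well-founded, the action $\cdot_T$ is free;
  \item if $T$ is ill-founded, then for every $x \in X_\Lambda$ and $\lambda \in \Lambda$, there is $a \in P_\Lambda$ with $a \cdot_T x = x$ and $a_0 = \lambda$.
  \end{enumerate}
\end{prop}
\begin{proof}
  The equation $a \cdot_T x = x$ says that
  \begin{equation}
    \label{eq:stabilizer}
    a_n = x_n \, p_T(a_{n+1}) \, x_n^{-1} \qquad \text{for all } n.
  \end{equation}

  (i) Let $M_n^\beta$ be the normal subgroup of $L_n$ generated by the $M_t$ with $t \in T$, $|t| = n$ and $\rk_T(t) \geq \beta$. Then
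  \begin{equation*}
    p_T(L_{n+1}) \subseteq M_n^0, \qquad p_T(M_{n+1}^\beta) \subseteq M_n^{\beta+1}.
  \end{equation*}
  Moreover, $M_n^\beta = \bigcap_{\xi < \beta} M_n^\xi$ for limit $\beta$. For $n = 0$ this is clear. For $n > 0$, the group $M_n^\xi$ is the kernel of the endomorphism that deletes the generators $[t, a]$ with $t \in T$ and $\rk_T(t) \geq \xi$, and a given word involves only finitely many nodes.

  By induction on $\beta$, every solution of \eqref{eq:stabilizer} satisfies $a_n \in M_n^\beta$ for all $n$. When $\beta$ exceeds the rank of $T$, these groups are trivial.

  (ii) Let $\emptyset = t_0 \subsetneq t_1 \subsetneq \cdots$ be the nodes of an infinite branch, and put $a_0 = \lambda$. Given $a_n \in M_{t_n}$, we have $x_n^{-1} a_n x_n \in M_{t_n}$ by normality. By \eqref{eq:onto}, this element equals $p_T(a_{n+1})$ for some $a_{n+1} \in M_{t_{n+1}}$. The resulting sequence satisfies \eqref{eq:stabilizer}.
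\end{proof}

\begin{remark}
  It is essential for us that (ii) holds at every point $x$, and this is the purpose of the normal closures. A single orbit on which (ii) fails could leave an unpinned relation behind in the construction below.
\end{remark}

\section{A pinned action}
\label{sec:action}

Embed the profinite group $D$ as a closed subgroup of a product $Q = \prod_j \Lambda_j$ of finite groups. Let
\begin{equation*}
  P = \prod_j P_{\Lambda_j}, \qquad X = \prod_j X_{\Lambda_j}.
\end{equation*}
For each tree $T$, let $P$ act on $X$ coordinatewise by $\cdot_T$. Let $\theta \colon P \to Q$ be the homomorphism that keeps the term of index $0$ in each coordinate. The group $P$ is a countable product of countable discrete groups, so it is CLI.

The group $G = P \times H$ is isomorphic to a closed subgroup of $S_\infty$. It acts continuously on $\Tr \times X \times Q$ by
\begin{equation*}
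  (a, h) \cdot (T, x, z) = \bigl( T, \ a \cdot_T x, \ \theta(a) \, z \, \rho_T(h)^{-1} \bigr).
\end{equation*}
From now on, $E$ denotes the orbit equivalence relation of this action. The tree $T$ is an invariant, and the orbits over $T$ are those of $P \times H_T$.

\begin{lemma}
  \label{l:fibers}
  The following statements hold:
  \begin{enumerate}
  \item if $T$ is well-founded, then $E_T$ is Borel reducible to $E$;
  \item if $T$ is ill-founded, then $(T, x, z) \mathrel{E} (T, x', z')$ iff $x' \in P \cdot_T x$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Fix $x \in X$. By Proposition~\ref{p:tower}, only the identity of $P$ fixes $x$. So $z \mapsto (T, x, z)$ is a reduction.

  (ii) Suppose that $x' = a \cdot_T x$. By Proposition~\ref{p:tower}, applied in each coordinate, there is $a' \in P$ that fixes $x'$ and satisfies $\theta(a') = z' (\theta(a) z)^{-1}$. Then $(a'a, 1)$ sends $(T, x, z)$ to $(T, x', z')$. The converse is clear.
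\end{proof}

We can now prove the first two parts of Theorem~\ref{th:intro:main}.

\begin{prop}
  \label{p:pinned}
  The relation $E$ is pinned.
\end{prop}
\begin{proof}
  Let $\tau$ be a name whose two copies are forced to be equivalent. The two copies then have the same first coordinate. Hence the weakest condition decides which nodes belong to that coordinate, and it is a fixed tree $T$ of the ground model.

  If $T$ is well-founded, the orbits over $T$ are, in every extension, those of the group $P \times H_T$. This group is CLI by Lemma~\ref{l:wf-CLI}, so Theorem~\ref{th:Hjorth} applies.

  If $T$ is ill-founded, apply Theorem~\ref{th:Hjorth} to the action $\cdot_T$ of $P$ and the second coordinate of $\tau$. We obtain a point $x$ of the ground model whose orbit is forced to contain that coordinate. Lemma~\ref{l:fibers}, applied in the extension, shows that $\tau$ is forced to be equivalent to $(T, x, 1)$.
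\end{proof}

\begin{prop}
  \label{p:Borel-parts}
  If $R$ is a Borel equivalence relation that is Borel reducible to $E$, then $R$ is classified by a CLI closed subgroup of $S_\infty$.
\end{prop}
\begin{proof}
  Let $\phi$ be a reduction. Let $B$ be the set of trees $T$ for which there are $R$-inequivalent points $u, u'$ with
  \begin{equation*}
    \phi(u) = (T, x, z), \qquad \phi(u') = (T, x', z'), \qquad x' \in P \cdot_T x.
  \end{equation*}
  Since $R$ is Borel, $B$ is analytic. By Lemma~\ref{l:fibers}, $B \subseteq \WF$. Hence $B \subseteq \WF_\alpha$ for some $\alpha < \omega_1$.

  Let $S$ be the tree of finite sequences from $\N \times \alpha$ whose second coordinates are strictly decreasing. It is well-founded, and we identify it with a tree on $\N$. For $T \in \WF_\alpha$, the map
  \begin{equation*}
    t \mapsto \bigl( (t(i), \rk_T(t|_{i+1})) : i < |t| \bigr)
  \end{equation*}
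  is an isomorphism of $T$ onto a subtree of $S$. Restricting matrices to this subtree gives a surjective homomorphism $H_S \to H_T$ that depends on $T$ in a Borel way.

  Through these homomorphisms, the CLI group $P \times H_S$ acts in a Borel way on $\WF_\alpha \times X \times Q$, with the same orbits as $G$. It also acts on $(\Tr \setminus \WF_\alpha) \times X$, through $P$. Modify $\phi$ by deleting the last coordinate whenever the first one is not in $\WF_\alpha$. As $B \subseteq \WF_\alpha$, the result reduces $R$ to the disjoint union of these two actions.
\end{proof}

\section{Groups that classify all well-founded fibers}
\label{sec:overspill}

Fix a Polish group $K$, a complete compatible metric on it, and a basis $(W_n)$ of symmetric open neighborhoods of its identity. We replace the statement ``$K$ classifies $E_T$'' by a consequence that is analytic in $T$ and that still implies the statement on a comeager set.

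\subsection{Lifts}

Let $T$ be a tree. The pairs $(\gamma, c)$, where $\gamma \in \Gamma_T$ and $c \colon D_T \to K$ is Borel, form a group under the operation
\begin{equation*}
  (\gamma, c)(\gamma', c') = \bigl( \gamma\gamma', \ z \mapsto c(z) \, c'(z\gamma) \bigr).
\end{equation*}

\begin{defn}
  \label{df:lift}
  A \emph{$K$-lift} of $T$ is a countable subgroup $\Sigma$ of this group that projects onto $\Gamma_T$ and such that comeager many $z \in D_T$ satisfy the following two conditions:
  \begin{enumerate}[label=(L\arabic*)]
  \item \label{i:L1} for every $n$, there is a finite $F \subseteq T$ such that for every $\gamma \in \Gamma_T \cap H_{T, F}$, some $(\gamma, c) \in \Sigma$ has $c(z) \in W_n$;
  \item \label{i:L2} for every finite $F \subseteq T$, there are $n$ and a neighborhood $U$ of $z$ such that if $(\gamma, c) \in \Sigma$, $c(z) \in W_n$ and $z\gamma \in U$, then $\gamma \in H_{T, F}$.
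  \end{enumerate}
\end{defn}

\begin{lemma}
  \label{l:analytic}
  The set of trees that have a $K$-lift is analytic.
\end{lemma}
\begin{proof}
  Let $\mathcal{S}$ be the countable set of locally constant maps from $D$ to a fixed countable dense subset of $K$. For $\eta \in \mathcal{S}^\N$, let $c_\eta(z) = \lim_n \eta_n(z)$ if this limit exists, and $c_\eta(z) = 1$ otherwise. The map $(\eta, z) \mapsto c_\eta(z)$ is Borel. A Borel map $D_T \to K$ is continuous on a dense $G_\delta$ set, and so it agrees there with some $c_\eta$.

  Changing the generators of a lift on meager sets gives another lift. So $T$ has a $K$-lift iff there is a sequence $(\gamma_i, \eta_i)$, with $\gamma_i$ ranging over all of $\Gamma_T$, such that the group generated by the pairs $(\gamma_i, c_{\eta_i}|_{D_T})$ satisfies \ref{i:L1} and \ref{i:L2} at comeager many points of $D_T$. As $\rho_T \colon D \to D_T$ is continuous, open and onto, it is equivalent to ask that these conditions hold at $\rho_T(z)$ for comeager many $z \in D$.

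  All quantifiers in \ref{i:L1} and \ref{i:L2} can be taken over countable sets, and the category quantifier preserves Borel sets \cite[16.1]{Kec95}. So the condition is Borel in $T$ and the sequence.
\end{proof}

\begin{prop}
  \label{p:reduction-to-lift}
  If $K$ classifies $E_T$, then $T$ has a $K$-lift.
\end{prop}
\begin{proof}
  Let $f \colon D_T \to Y$ be a Borel reduction of $E_T$ to a continuous action of $K$ on a Polish space $Y$. For $\gamma \in \Gamma_T$ and $n \in \N$, the Jankov--von Neumann theorem gives a Baire measurable map $c_{\gamma, n}$ such that $f(z) = c_{\gamma, n}(z) f(z\gamma)$, and such that $c_{\gamma, n}(z) \in W_n$ whenever $f(z) \in W_n f(z\gamma)$. Make these maps Borel by changing them on a meager set, and let $\Sigma$ be the group generated by the pairs $(\gamma, c_{\gamma, n})$.

  Choose a $\Gamma_T$-invariant dense $G_\delta$ set $C$ that avoids this meager set and on which $f$ is continuous. Then
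  \begin{equation}
    \label{eq:cocycle}
    f(z) = c(z) f(z\gamma) \qquad \text{for all } (\gamma, c) \in \Sigma \text{ and } z \in C.
  \end{equation}

  We first check \ref{i:L1}. Call $z$ \emph{$n$-good} if there is a finite $F$ such that $f(z) \in W_n f(zh)$ for comeager many $h \in H_{T, F}$. This is an analytic condition, and we claim that it holds on a comeager set.

  Choose $m$ with $W_m^2 \subseteq W_n$ and a dense sequence $(k_i)$ in $K$. For fixed $z$, the analytic sets $\{h : f(zh) \in W_m k_i f(z)\}$ cover $H_T$. So comeager many $h$ belong to one of these sets that is comeager in a neighborhood of $h$, and for such $h$ the point $zh$ is $n$-good. By the Kuratowski--Ulam theorem, there is $h$ such that $zh$ is $n$-good for comeager many $z$. This proves the claim.

  Now let $z \in C$ be such that all points of $z\Gamma_T$ are $m$-good for all $m$. Given $n$, choose $m$ with $W_m^2 \subseteq W_n$, and let $F$ witness that $z$ is $m$-good. Let $\gamma \in \Gamma_T \cap H_{T, F}$. As $z\gamma$ is also $m$-good, there is $h \in H_{T, F}$ near $\gamma$ such that both $f(z)$ and $f(z\gamma)$ lie in $W_m f(zh)$. Hence $f(z) \in W_n f(z\gamma)$, and so $c_{\gamma, n}(z) \in W_n$.

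  Next we check \ref{i:L2}. For $s \in T$, let $B_s$ be the set of those $z$ such that for every $n$ and every neighborhood $U$ of $z$, there is $\gamma \in \Gamma_T$ with
  \begin{equation*}
    \gamma e_s \neq e_s, \qquad z\gamma \in U, \qquad f(z) \in W_n f(z\gamma).
  \end{equation*}
  By \eqref{eq:cocycle}, it suffices to show that every $B_s$ is meager. Suppose that $B_s$ is not. As it is analytic, we can shrink $C$ so that $C \cap O \subseteq B_s$ for some non-empty open set $O$. Fix a complete metric on $C \cap O$ and a point $z_0 \in C \cap O$, and enumerate $z_0 V_T$ as $w_0, w_1, \ldots$.

  We choose $z_n \in C \cap O$ and $k_n \in K$ with $f(z_0) = k_n f(z_n)$, starting with $k_0 = 1$. If $z_n e_s \neq w_n$, put $z_{n+1} = z_n$ and $k_{n+1} = k_n$. Otherwise, use the fact that $z_n \in B_s$ to find $z_{n+1} = z_n \gamma$ with $\gamma e_s \neq e_s$, together with a suitable $k_{n+1}$. In both cases $z_{n+1} e_s \neq w_n$, and we select a coordinate at which these two vectors differ. Since $z_{n+1}$ and $k_{n+1}$ can be taken arbitrarily close to $z_n$ and $k_n$, we can ensure that both sequences are Cauchy and that selected coordinates never change afterwards.

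  Let $z \in C \cap O$ and $k \in K$ be the limits. By continuity, $f(z_0) = k f(z)$, so $z \mathrel{E_T} z_0$. But $z e_s \notin z_0 V_T$, a contradiction.
\end{proof}

\begin{prop}
  \label{p:lift-to-reduction}
  If $T$ has a $K$-lift, then $K$ classifies the restriction of $E_T$ to some comeager Borel set.
\end{prop}
\begin{proof}
  Let $\Sigma$ be a lift, and let $C_0$ be a $\Gamma_T$-invariant dense $G_\delta$ set on which \ref{i:L1} and \ref{i:L2} hold. Fix a complete metric on $H_T$. For $z \in D_T$, put
  \begin{equation*}
    \Sigma(z) = \{(c(z), z\gamma) : (\gamma, c) \in \Sigma\} \subseteq K \times D_T,
  \end{equation*}
  and let $\Phi(z)$ be its closure. Then $\Phi$ is a Borel map into the Effros space of closed subsets of $K \times D_T$, on which $K$ acts in a Borel way by left translation of the first coordinate. Since $\Sigma$ is a group,
  \begin{equation}
    \label{eq:equivariant}
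    \Phi(z) = c(z) \, \Phi(z\gamma) \qquad \text{for all } (\gamma, c) \in \Sigma.
  \end{equation}
  Give the Effros space a compatible Polish topology for which the action is continuous, and shrink $C_0$ so that $\Phi$ is continuous on it. Let $C$ be the set of $z \in C_0$ such that $zh \in C_0$ for comeager many $h \in H_T$. This set is Borel, and it is comeager by the Kuratowski--Ulam theorem. We show that $\Phi$ is a reduction on $C$.

  Let $z \in C$. We claim that $\Phi(zh) \in K \Phi(z)$ for comeager many $h$, and we prove this by describing a strategy for the second player in the Banach--Mazur game on $H_T$. In round $n$, this player chooses $(\gamma_n, c_n) \in \Sigma$ with $\gamma_n$ in the open set just played. Put $k_n = c_n(z)$. The player then chooses $W_{m_n}$ such that $k_n W_{m_n}$ has diameter less than $2^{-n}$, and a set $F_n$ that witnesses \ref{i:L1} for $W_{m_n}$ at the point $z\gamma_n$. The move is $\gamma_n H_{T, F_n}$, with $F_n$ enlarged so that this coset is a legal move and has diameter less than $2^{-n}$.

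  In the next round, $\gamma_n^{-1} \gamma_{n+1} \in H_{T, F_n}$. So \ref{i:L1} allows $c_{n+1}$ to be chosen with $k_{n+1} \in k_n W_{m_n}$. In the end, $\gamma_n$ converges to the outcome $h$ of the play, and $k_n$ converges to some $k$. By \eqref{eq:equivariant}, $\Phi(z) = k_n \Phi(z\gamma_n)$ for all $n$. If $zh \in C_0$, continuity gives $\Phi(z) = k \Phi(zh)$. This proves the claim.

  If $z$ and $z' = z h_0$ both lie in $C$, the claim for $z$ and for $z'$ gives $h \in H_T$ such that $\Phi(zh)$ belongs to both $K\Phi(z)$ and $K\Phi(z')$. So these two orbits are equal.

  For the converse, note the following consequence of \ref{i:L2} at the point $z\gamma$. If $z \in C_0$, $(\gamma, c) \in \Sigma$ and $\varepsilon > 0$, then $(c(z), z\gamma)$ has a neighborhood $O$ such that
  \begin{equation}
    \label{eq:local}
    (\gamma', c') \in \Sigma \text{ and } (c'(z), z\gamma') \in O \implies d(\gamma, \gamma') < \varepsilon.
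  \end{equation}
  Indeed, the element $(\gamma, c)^{-1}(\gamma', c')$ of $\Sigma$ takes the value $c(z)^{-1} c'(z)$ at $z\gamma$.

  Now suppose that $z, z' \in C$ and $\Phi(z) = k\Phi(z')$. The sets $\Sigma(z)$ and $k\Sigma(z')$ are dense in the same closed set. We can therefore choose open sets $O_0 \supseteq O_1 \supseteq \cdots$, with diameters tending to $0$, and points $p_n \in O_n$, such that:
  \begin{itemize}
  \item for even $n$, the point $p_n$ lies in $\Sigma(z)$ and has second coordinate $z\gamma_n$;
  \item for odd $n$, the point $p_n$ lies in $k\Sigma(z')$ and has second coordinate $z'\gamma_n$;
  \item $O_n$ (respectively, $k^{-1} O_n$) satisfies \eqref{eq:local} for the point chosen, with $\varepsilon = 2^{-n}$.
  \end{itemize}
  The sequences $(\gamma_{2n})$ and $(\gamma_{2n+1})$ are then Cauchy in $H_T$. Their limits $h$ and $h'$ satisfy $zh = z'h'$, so $z \mathrel{E_T} z'$.
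\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:intro:all-CLI}]
  We already know that each $E_T$ reduces to $\eqp$ and that $H_T$ is CLI when $T$ is well-founded. Suppose that $K$ classifies $E_T$ for all $T \in \WF$. By Lemma~\ref{l:analytic} and Proposition~\ref{p:reduction-to-lift}, the trees that have a $K$-lift form an analytic set containing $\WF$. As $\WF$ is not analytic, some ill-founded tree has a $K$-lift. By Propositions~\ref{p:lift-to-reduction} and~\ref{p:ill-founded}, $K$ classifies $\eqp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:intro:main}]
  Parts \ref{i:main:1} and \ref{i:main:2} are Propositions~\ref{p:pinned} and~\ref{p:Borel-parts}. Part~\ref{i:main:3} follows from Lemma~\ref{l:fibers} and Theorem~\ref{th:intro:all-CLI}. By Theorem~\ref{th:Hjorth}, no CLI group classifies $\eqp$, so none classifies $E$.
\end{proof}

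\begin{proof}[Proof of Theorem~\ref{th:intro:Scott}]
  Inducing the action of $G$ up to $S_\infty$ gives a relation that is Borel bireducible with $E$. The logic action is universal among Borel actions of $S_\infty$ \cite[\S\S2.3, 2.7]{BK96}. By the L\'opez-Escobar theorem, there is therefore a sentence $\sigma$, with only infinite models, whose isomorphism relation on countable models is Borel bireducible with $E$. In particular, this relation is pinned.

  (i) Let $M$ be a model of $\sigma$. Collapse $|M|$ to $\omega$, and let $\tau$ be a name for a copy of $M$ on $\N$. Two mutually generic copies are isomorphic. So in the extension, $M$ is isomorphic to a countable structure $M_0$ of the ground model. Since $\Linf$-equivalence is absolute, $M$ and $M_0$ are $\Linf$-equivalent.

  (ii) The countable models of Scott rank at most $\alpha$ form a Borel set on which isomorphism is Borel. Now apply Proposition~\ref{p:Borel-parts}.

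  (iii) The group $\Aut(A)$ is CLI by \cite[\S9]{BDNT17}, so it does not classify $E$.
\end{proof}

Two questions remain. By \cite[\S7]{BDNT17}, isomorphism on an invariant Borel class of separable metric structures is Borel iff their Scott ranks are bounded.

\begin{question}
  \label{q:Borel}
  Suppose that an invariant Borel class of separable metric structures has bounded Scott rank and a pinned isomorphism relation. Is this relation classified by a CLI group?
\end{question}

\begin{question}
  Does Corollary~\ref{c:intro:Sinfty} hold for all Polish groups?
\end{question}

\section{Groups of bounded rank}
\label{sec:bounded-rank}

We recall the rank of Allison and Panagiotopoulos~\cite{AP24}. Let $V$ and $U$ be open neighborhoods of the identity in a Polish group $J$. Put $\rk(V, U) = 0$ if $U \subseteq V$. For $\beta > 0$, put $\rk(V, U) \leq \beta$ if there is an open neighborhood $W$ of the identity such that $\rk(V, gWg^{-1}) < \beta$ for all $g \in U$. This rank is invariant under simultaneous conjugation, and it does not increase when $U$ shrinks. The group $J$ has \emph{balanced rank at most $\alpha$} if $\rk(V, J) < \alpha$ for all $V$. They prove that a Polish group is CLI iff its balanced rank is countable.

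We will complete a free group with respect to all groups of rank at most $\alpha$ simultaneously. The difficulty is that a fixed word can have unboundedly large rank as the group varies. We deal with it by making the neighborhoods shrink abruptly in any group in which a large rank appears.

\begin{proof}[Proof of Theorem~\ref{th:intro:universal}]
  Let $\mathcal{J}$ contain one copy of each Polish group of balanced rank at most $\alpha$. Fix an injective coding of the ordinals below $\alpha$ by natural numbers. Let $\mathbb{F}$ be the free group on generators $t_{n, i}$ for $n, i \in \N$, and call $n$ the \emph{level} of $t_{n, i}$. Enumerate $\mathbb{F}$ as $w_0, w_1, \ldots$, and call $i$ the \emph{index} of $w_i$.

  For each $J \in \mathcal{J}$, we construct a homomorphism $\pi = \pi^J \colon \mathbb{F} \to J$ and a basis of symmetric open neighborhoods $U_n = U_n^J$ of the identity, with $U_0 = J$. We write
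  \begin{equation*}
    r_j^J(w, n) = \rk\bigl( \pi(w) U_j \pi(w)^{-1}, U_n \bigr) < \alpha.
  \end{equation*}
  At the start of stage $m$, the sets $U_0, \ldots, U_m$ and the values of finitely many generators have been chosen. The stage has three steps.
  \begin{enumerate}[label=(\alph*)]
  \item For each $n \leq m$, send a fresh generator of level $n$ to the next term of a fixed dense sequence in $U_n$. Then send to $1$ all unassigned generators that occur in $w_0, \ldots, w_m$.
  \item Let $N \geq m$ be at least the codes of all ordinals $r_j^J(w_i, n)$ with $i, j, n \leq m$. Send to $1$ all unassigned generators that occur in $w_0, \ldots, w_N$.
  \item Choose $U_{m+1}$ inside the $m$-th set of a fixed basis, with $U_{m+1}^2 \subseteq U_m$, and so small that
    \begin{equation}
      \label{eq:wait}
      U_{m+1} \subseteq \pi(w_i) \, U_m \, \pi(w_i)^{-1} \qquad \text{for all } i \leq N.
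    \end{equation}
    Require also that whenever $i, j, n \leq m$ and $r_j^J(w_i, n) > 0$,
    \begin{equation}
      \label{eq:descend}
      \rk\bigl( g \pi(w_i) U_j \pi(w_i)^{-1} g^{-1}, U_{m+1} \bigr) < r_j^J(w_i, n) \qquad \text{for all } g \in U_n.
    \end{equation}
    This is possible by the definition of the rank.
  \end{enumerate}

  Put $\tilde{U}_n = \bigcap_{J \in \mathcal{J}} (\pi^J)^{-1}(U_n^J)$. These sets are symmetric and satisfy $\tilde{U}_{n+1}^2 \subseteq \tilde{U}_n$. By \eqref{eq:wait}, they form a basis at the identity for a group topology on $\mathbb{F}$. Its Hausdorff two-sided completion $K$ is a Polish group, and every $\pi^J$ extends continuously to $K$.

  These extensions are onto. The generators of level $n$ lie in $\tilde{U}_n$, and their images are dense in $U_n^J$. So for $g \in J$, we can successively choose generators $s_n$ of level $n$ with $g \, \pi(s_n \cdots s_0)^{-1} \in U_{n+1}$. The sequence $(s_n \cdots s_0)_n$ is right Cauchy. We show below that it is then also left Cauchy, so it converges in $K$ to a preimage of $g$.

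  It remains to prove that every right Cauchy sequence $(u_p)$ in $\mathbb{F}$ is left Cauchy. As $\mathbb{F}$ is dense in $K$, this also shows that $K$ is CLI. Fix $j \geq 1$. We choose numbers $n_0 < n_1 < \cdots$ and successive terms $v_0, v_1, \ldots$ of the sequence. Put $n_0 = 0$. Let $v_k$ be a term such that all later terms lie in $\tilde{U}_{n_k} v_k$. Then let $n_{k+1} = m + 1$, where $m$ is at least $j$, $n_k$ and the index of $v_k$.

  Write $r_k^J = r_j^J(v_k, n_k)$, and let $\mathcal{J}_k$ be the set of $J$ such that $r_i^J > 0$ for all $i \leq k$. Since $v_{k+1} \in \tilde{U}_{n_k} v_k$, inequality \eqref{eq:descend} gives
  \begin{equation}
    \label{eq:decrease}
    r_{k+1}^J < r_k^J \qquad \text{for all } J \in \mathcal{J}_k.
  \end{equation}
  If the code of $r_k^J$ is at least the index of $v_{k+1}$, then \eqref{eq:wait} at stage $n_{k+1} - 1$ applies to $v_{k+1}$, and so $r_{k+1}^J = 0$. Therefore $r_k^J$ takes only finitely many values as $J$ ranges over $\mathcal{J}_{k+1}$. If no $\mathcal{J}_k$ were empty, then by \eqref{eq:decrease} the maxima of these finite sets would form an infinite decreasing sequence of ordinals. So $\mathcal{J}_k = \emptyset$ for some $k$.

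  Let $u_p$ and $u_q$ be terms that come after $v_k$, and let $J \in \mathcal{J}$. There is $i \leq k$ with $r_i^J = 0$, which means that $\pi(v_i)^{-1} U_{n_i} \pi(v_i) \subseteq U_j$. Both $u_p$ and $u_q$ lie in $\tilde{U}_{n_i} v_i$, so $\pi(u_p^{-1} u_q) \in U_j^2 \subseteq U_{j-1}$. As $J$ was arbitrary, $u_p^{-1} u_q \in \tilde{U}_{j-1}$. This completes the proof.
\end{proof}

Together, Theorems~\ref{th:intro:all-CLI} and~\ref{th:intro:universal} give the following.

\begin{cor}
  There is a sequence $(K_\alpha)_{\alpha < \omega_1}$ of CLI groups such that every relation classified by a CLI group is classified by some $K_\alpha$. Any single Polish group that classifies all these relations also classifies $\eqp$.
\end{cor}

\end{document}
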